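\documentclass[11pt]{article}

\usepackage[margin=1.19in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{tikz}

\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\RN}{RN^+_\nu}
\newcommand{\cR}{\mathcal R}

\title{Oriented Hamilton cycles in robust expanders: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taylor used the regularity lemma to show that large robust outexpanders of
linear minimum semidegree contain all orientations of a Hamilton cycle.
DeBiasio recently obtained a regularity-free proof that these digraphs
contain all orientations of a Hamilton path between any two prescribed
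vertices. His proof combines graph containers with the sorting networks and
pipelines of H\"aggkvist and Thomason. We give a short proof of his theorem,
with a better bound on the order of the digraph, which relies only on Hall's
theorem and Hoeffding's inequality. A ladder-shaped gadget takes the place of
the sorting networks, and a single random bijection takes the place of the
pipeline machinery. We also obtain short proofs of DeBiasio's two theorems on
the inheritance of expansion by random sets.
\end{abstract}

\section{Introduction}

H\"aggkvist and Thomason~\cite{HT} showed that a minimum semidegree of
$(\frac5{12}+o(1))n$ forces all orientations of a Hamilton cycle in an
$n$-vertex oriented graph, and Kelly~\cite{Kelly} lowered the constant to the
optimal value $\frac38$. The property behind both results is robust expansion.
Given an $n$-vertex digraph $G$ and $X\subseteq V(G)$, write $\RN(X)$ for the
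set of vertices with at least $\nu n$ inneighbors in $X$. We call $G$ a
\emph{robust $(\nu,\tau)$-outexpander} if $|\RN(X)|\geq|X|+\nu n$ whenever
$\tau n\leq|X|\leq(1-\tau)n$.

K\"uhn, Osthus, and Treglown~\cite{KOT} found a directed Hamilton cycle in
every large robust outexpander of linear minimum semidegree, and
Taylor~\cite{Taylor} found all the other orientations. Both arguments use the
regularity lemma. It was removed from the first by Lo and Patel~\cite{LP} and
from the second by DeBiasio~\cite{DeB}, who proved more. Call an $n$-vertex
digraph \emph{universally Hamilton-connected} if every oriented path on $n$
vertices can be embedded in it with its first and last vertices mapped to any
two prescribed distinct vertices. Our purpose is to give a short,
self-contained proof of the following theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property. Suppose that
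$0<\nu\leq\tau\leq\frac\eta2<\frac12$ and $n\geq\exp(\frac K\nu)$. Then every
$n$-vertex robust $(\nu,\tau)$-outexpander $G$ with $\delta^0(G)\geq\eta n$ is
universally Hamilton-connected, and hence contains all orientations of a
Hamilton cycle.
\end{theorem}

This contains \cite[Theorem~1.3]{DeB}, which has the same conclusion under the
stronger assumptions $\tau\leq\frac\eta8<\frac18$ and
$n\geq\exp(\frac K{\nu^4})$. With one extra case in one lemma, our proof works
for $n\geq(\frac K\nu)^{23}$; see Proposition~\ref{prop:poly}.

DeBiasio also proved two inheritance theorems, which we recover in the
following forms. In both, $\nu,\tau,\eta$ and $G$ are as in
Theorem~\ref{thm:main}, but no lower bound on $n$ is assumed.

\begin{theorem}[Hall-type inheritance]\label{thm:hall}
Let $1\leq s\leq\frac n2$, and let $(S,S')$ be a uniformly random pair of
disjoint $s$-subsets of $V(G)$. With probability at least
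$1-2n^{3/\nu^2}\exp(-\frac{\nu^2s}{128})$, every nonempty subset $A$ of either
set has at least $\min\{s,|A|+\frac{\nu s}4\}$ outneighbors, and at least
$\min\{s,|A|+\frac{\nu s}4\}$ inneighbors, in the other set.
\end{theorem}

When $|A|\leq\frac s2$, the minimum is at least $(1+\frac\nu4)|A|$. Thus
Theorem~\ref{thm:hall} implies \cite[Theorem~1.1]{DeB}.

\begin{theorem}[Robust inheritance]\label{thm:robust}
Let $2\leq s\leq n$ satisfy $s\geq\frac{128}{\nu^4}\log s$, and let $S$ be a
uniformly random $s$-subset of $V(G)$. With probability at least
$1-2\exp(-\frac{\nu^2s}{64})$, the digraph $G[S]$ is a robust
$(2^{-11}\nu^4,2\tau)$-outexpander.
\end{theorem}

This implies the expansion estimate of \cite[Theorem~1.2]{DeB}, with the
constant $K_1$ there equal to $2^{11}$, and improves its expansion parameter
from order $\nu^8/\log^2(1/\nu)$ to order $\nu^4$. The degree estimate in that
theorem is Hoeffding's inequality followed by a union bound. The applications
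in \cite[Section~1.1]{DeB} can therefore be based on the proofs given here.

\subsection{Overview}

We first define \emph{typical} sets. A random set of logarithmic size is very
likely to be typical, and any two typical sets of equal size expand into each
other in both directions (Section~\ref{sec:lemmas}). This gives three tools
(Section~\ref{sec:hamilton}).
\begin{enumerate}
\item Any two vertices can be joined by a path of prescribed orientation
running through any sufficiently long sequence of typical sets.
\item Any almost spanning set of suitable size can be partitioned into
$m=O(\nu^{-4}\log n)$ paths of equal length and prescribed orientations. We
have no control over their ends.
\item For any two vertices $u,v$ and any long enough orientation, there is a
\emph{switch}: a path with that orientation and with fixed ends which can be
made to cover either $u$ or $v$, while its other vertices stay the same as a
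set.
\end{enumerate}
To prove Theorem~\ref{thm:main}, we reserve some typical sets. A chain of
switches forms the beginning of the required path, and can cover all but any
one vertex of each reserved set. We partition the rest of the digraph by~(ii)
and join the pieces by~(i), using exactly one vertex of each reserved set. The
switches then cover the other reserved vertices.

Section~\ref{sec:earlier} describes what is taken from earlier work.
Sections~\ref{sec:robust} and~\ref{sec:concluding} contain
Theorem~\ref{thm:robust} and the polynomial bound, neither of which is needed
for Theorem~\ref{thm:main}.

\subsection{Notation}

Digraphs have no loops, but may have edges in both directions between two
vertices. We write $N^+(v)$ and $N^-(v)$ for the out- and inneighborhood of
$v$, and $N^\pm(A)$ for the union of $N^\pm(v)$ over $v\in A$. The minimum
semidegree $\delta^0(G)$ is the least order of a set $N^+(v)$ or $N^-(v)$.
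Logarithms are natural.

A \emph{sign} is an element $\sigma\in\{+,-\}$, and $\bar\sigma$ is the
opposite sign. A \emph{word} is a sequence $w=\sigma_1\cdots\sigma_k$ of signs,
and $|w|=k$ is its length. A \emph{$w$-path from $v_0$ to $v_k$} is a sequence
of distinct vertices $v_0,\ldots,v_k$ with $v_i\in N^{\sigma_i}(v_{i-1})$ for
all $i\in[k]$. Its \emph{interior} is $\{v_1,\ldots,v_{k-1}\}$. Thus
Theorem~\ref{thm:main} asks for a $p$-path from $x$ to $y$ for every word $p$
of length $n-1$ and all distinct vertices $x,y$.

We use Hoeffding's inequality~\cite{Hoeffding} in the following form. If $S$
is a uniformly random $s$-subset of a finite set $U$, and $R\subseteq U$ and
$\lambda\geq0$, then each of the events
$|S\cap R|\geq\frac{s|R|}{|U|}+\lambda$ and
$|S\cap R|\leq\frac{s|R|}{|U|}-\lambda$ has probability at most
$\exp(-\frac{2\lambda^2}s)$.

\section{Relation to earlier proofs}\label{sec:earlier}

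H\"aggkvist and Thomason~\cite{HT} introduced the idea of routing many paths
through a sequence of random layers, and of counting the bijections between
the paths and a layer. DeBiasio~\cite{DeB} saw that the container method of
Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{Sap} makes random layers
expand in any robust outexpander. We keep both ideas. Section~\ref{sec:lemmas}
follows \cite[Lemma~3.1 and Theorem~4.7]{DeB}, with a one-sided greedy choice
of fingerprint in place of the Kleitman--Winston algorithm.

The main savings come afterwards. The proof in~\cite{DeB} invokes the pipeline
theorem \cite[Theorem~6]{HT}. For this it must control most subsets of each
layer, in a wide range of sizes, after every small deletion. In
Lemma~\ref{lem:partition} we move the paths that need the less common edge
direction along a perfect matching between two whole layers. As a result, each
step involves only four random sets, each at least half the size of a layer.
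The proof in~\cite{DeB} then assembles the Hamilton path from two sorting
networks, two pipelines, and an auxiliary path, and it needs further lemmas on
robust inexpansion and on vertex deletion. We use the switches of
Lemma~\ref{lem:switch} instead.

The switches are absorbers in the sense of R\"odl, Ruci\'nski, and
Szemer\'edi~\cite{RRS}, and are built from the ladders that Lo and
Patel~\cite{LP} used for directed cycles. For arbitrary orientations, an
absorber should exchange vertices rather than insert them, so that its length
does not change. This principle appears in work of Araujo, Balogh, Krueger,
Piga, and Treglown~\cite{ABKPT} and of Krueger and Staudinger~\cite{KS} on
randomly perturbed digraphs. To make a ladder fit a given orientation, we find
a repeated pattern by the pigeonhole principle, as is done for the sorting
networks in~\cite{HT,DeB}. To exchange single vertices, we play two ladders
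against each other.

\section{Lemmas on robust expansion}\label{sec:lemmas}

From now on, $0<\nu\leq\tau\leq\frac\eta2<\frac12$, and $G$ is a robust
$(\nu,\tau)$-outexpander on a set $V$ of $n$ vertices with
$\delta^0(G)\geq\eta n$. A \emph{fingerprint} is a set $F$ of at most
$\frac2{\nu^2}$ vertices. For each fingerprint, set
$$
 Y_F=V\setminus N^+(F)\quad\text{and}\quad
 X_F=\left\{v\in V:|N^+(v)\cap Y_F|<\tfrac{\nu^2n}2\right\}.
$$

\begin{lemma}\label{lem:fingerprint}
\begin{enumerate}
\item Every set $A\subseteq V$ contains a fingerprint $F$ with
$A\subseteq X_F$.
\item If $|X_F|,|Y_F|\geq\tau n$, then $|X_F|+|Y_F|<(1-\frac\nu2)n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), start with $F=\emptyset$ and, while possible, add to $F$ a vertex of
$A$ with at least $\frac{\nu^2n}2$ outneighbors outside $N^+(F)$. This can be
done at most $\frac2{\nu^2}$ times, and at the end $A\subseteq X_F$.

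For~(ii), there are fewer than $\frac{\nu^2n^2}2$ edges from $X_F$ to $Y_F$, so
$|Y_F\cap\RN(X_F)|<\frac{\nu n}2$. If $|X_F|>(1-\tau)n$, then every vertex has
at least $(\eta-\tau)n\geq\nu n$ inneighbors in $X_F$, which gives
$|Y_F|<\frac{\nu n}2$, a contradiction. So robust expansion applies to $X_F$,
and $|X_F|+\nu n\leq|\RN(X_F)|<n-|Y_F|+\frac{\nu n}2$.
\end{proof}

\begin{definition}[Typical set]
Let $\cR$ consist of the sets $N^+(v),N^-(v)$ for $v\in V$ and the sets
$X_F,Y_F$ for all fingerprints $F$. A nonempty set $S\subseteq V$ is
\emph{typical} if
$$
 \left|\frac{|S\cap R|}{|S|}-\frac{|R|}n\right|\leq\frac\nu8
 \quad\text{for all }R\in\cR.
$$
\end{definition}

In particular, every vertex has at least $(\eta-\frac\nu8)|S|>0$ outneighbors,
and at least that many inneighbors, in a typical set $S$.

\begin{lemma}\label{lem:random}
Let $U\subseteq V$ with $|V\setminus U|\leq\frac{\nu n}{16}$, and let
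$1\leq s\leq|U|$. A uniformly random $s$-subset $S$ of $U$ fails to be typical
with probability at most $n^{3/\nu^2}\exp(-\frac{\nu^2s}{128})$.
\end{lemma}

\begin{proof}
For each $R\in\cR$, the ratio $\frac{|R\cap U|}{|U|}$ is within
$\frac{|V\setminus U|}n\leq\frac\nu{16}$ of $\frac{|R|}n$. By Hoeffding's
inequality, it is also within $\frac\nu{16}$ of $\frac{|S\cap R|}s$, except
with probability at most $2\exp(-\frac{\nu^2s}{128})$. There are at most
$n^{2/\nu^2}$ fingerprints, so $2|\cR|\leq8n^{2/\nu^2}\leq n^{3/\nu^2}$, and a
union bound finishes the proof.
\end{proof}

\begin{lemma}\label{lem:expand}
Let $S,S'$ be typical sets of the same order $s$. For every nonempty
$A\subseteq S$ and every sign $\sigma$, we have
$|N^\sigma(A)\cap S'|\geq\min\{s,|A|+\frac{\nu s}4\}$.
\end{lemma}

\begin{proof}
Otherwise $B=S'\setminus N^\sigma(A)$ is nonempty and
$|A|+|B|>(1-\frac\nu4)s$. Interchanging $(A,S)$ with $(B,S')$ if $\sigma=-$, we
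may assume that there is no edge from $A$ to $B$.

A vertex of $A$ has at least $(\eta-\frac\nu8)s$ outneighbors in $S'$, all
outside $B$. Hence $|A|>s-|B|-\frac{\nu s}4\geq(\eta-\frac{3\nu}8)s$.
Considering the inneighbors of a vertex of $B$ gives the same bound for $|B|$.
Take a fingerprint $F\subseteq A$ with $A\subseteq X_F$, and note that
$B\subseteq Y_F$. Since $S$ and $S'$ are typical,
$$
 \frac{|X_F|}n\geq\frac{|A|}s-\frac\nu8
 \quad\text{and}\quad
 \frac{|Y_F|}n\geq\frac{|B|}s-\frac\nu8.
$$
Both right-hand sides exceed $\eta-\frac\nu2\geq\tau$, and their sum exceeds
$1-\frac\nu2$. This contradicts Lemma~\ref{lem:fingerprint}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
Apply Lemma~\ref{lem:random} with $U=V$ to each of $S$ and $S'$, and then apply
Lemma~\ref{lem:expand}.
\end{proof}

\section{Oriented Hamilton paths in robust expanders}\label{sec:hamilton}

Set
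$$
 \ell=\left\lceil\frac4\nu\right\rceil+2,\qquad
 m=\left\lceil\frac{2^{10}\log n}{\nu^4}\right\rceil,\qquad
 L=2\ell(3\ell+3)2^{\ell+3}.
$$
These will be the length of a connecting path, the order of our typical sets,
and the length of a switch. If $n\geq\exp(\frac K\nu)$ with $K$ large, then
$m\leq(\log n)^5$ and $\ell L\leq n^{1/4}$, and so
\begin{equation}\label{eq:large}
 10m^2\ell L\leq\sqrt n.
\end{equation}
This is the only way in which the lower bound on $n$ is used. It implies that
$2m\sqrt n\leq\frac{\nu n}{16}$.

By the choice of $m$, the failure probability in Lemma~\ref{lem:random} is at
most $n^{-1/\nu^2}\leq n^{-4}$ whenever $s\geq\frac m2$. In particular, there
is a typical $m$-set outside any set of at most $\frac{\nu n}{16}$ vertices.
Choosing such sets one at a time, we see that
\begin{equation}\label{eq:supply}
 \text{if $|Z|,k\leq\sqrt n$, then $V\setminus Z$ contains $k$ disjoint
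 typical $m$-sets.}
\end{equation}

\subsection{Connecting paths and path partitions}

\begin{lemma}[Connecting paths]\label{lem:connect}
Let $w$ be a word of length $k\geq\ell$, and let $a,b$ be distinct vertices.
\begin{enumerate}
\item If $T_1,\ldots,T_{k-1}$ are disjoint typical $m$-sets avoiding $a$ and
$b$, then there is a $w$-path from $a$ to $b$ whose $i$th interior vertex lies
in $T_i$ for all $i$.
\item If $a,b\in Z\subseteq V$ and $|Z|,k\leq\sqrt n$, then there is a $w$-path
from $a$ to $b$ whose interior avoids $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=\sigma_1\cdots\sigma_k$. Set $A_1=N^{\sigma_1}(a)\cap T_1$, which is
nonempty, and $A_i=N^{\sigma_i}(A_{i-1})\cap T_i$ for $1<i<k$.
Lemma~\ref{lem:expand} gives $|A_i|\geq\min\{m,|A_{i-1}|+\frac{\nu m}4\}$.
Since $k-2\geq\frac4\nu$, it follows that $A_{k-1}=T_{k-1}$. Choose a vertex of
$N^{\bar\sigma_k}(b)\cap T_{k-1}$ and trace it back through the sets $A_i$ to
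$a$. This proves~(i), and (ii) follows from~(i) and~\eqref{eq:supply}.
\end{proof}

\begin{lemma}[Path partitions]\label{lem:partition}
Let $U\subseteq V$ satisfy $|V\setminus U|\leq\frac{\nu n}{16}$ and $|U|=mt$,
and let $p_1,\ldots,p_m$ be words of length $t-1$. Then $U$ can be partitioned
into paths $P_1,\ldots,P_m$ such that $P_j$ is a $p_j$-path for all $j$.
\end{lemma}

\begin{proof}
For every sign $\sigma$ and every two sets $X,Y\subseteq U$ of equal order, fix
a bijection $\varphi^\sigma_{X,Y}\colon X\to Y$, chosen if possible to send
each $v\in X$ into $N^\sigma(v)$. By Lemma~\ref{lem:expand} and Hall's theorem,
this is possible whenever $X$ and $Y$ are typical. For $i\in[t-1]$, let
$\sigma_i$ be a most common $i$th letter of the words $p_j$, and let $I_i$ be
the set of $j\in[m]$ for which the $i$th letter of $p_j$ is $\sigma_i$. Thus
$|I_i|\geq\frac m2$.

Choose a uniformly random ordered partition of $U$ into $m$-sets
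$V_1,\ldots,V_t$, and then a uniformly random bijection $f_1\colon[m]\to V_1$.
Given a bijection $f_i\colon[m]\to V_i$ with $i<t$, set
$$
 \psi=\varphi^{\bar\sigma_i}_{V_i,V_{i+1}},\qquad X=f_i(I_i),\qquad Y=\psi(X),
$$
and define
$$
 f_{i+1}(j)=
 \begin{cases}
  \varphi^{\sigma_i}_{X,Y}(f_i(j))&\text{if }j\in I_i,\\
  \psi(f_i(j))&\text{if }j\notin I_i.
 \end{cases}
$$
Then $f_{i+1}$ is a bijection from $[m]$ to $V_{i+1}$, and $f_{i+1}(I_i)=Y$.

For a fixed partition, the map $f_i\mapsto f_{i+1}$ is injective. Indeed,
$f_{i+1}$ determines $Y$, hence $X=\psi^{-1}(Y)$, hence
$\varphi^{\sigma_i}_{X,Y}$, and hence $f_i$. As there are $m!$ bijections onto
each layer, induction shows that every $f_i$ is uniformly distributed, given
the partition. Therefore each of the sets $V_i$, $f_i(I_i)$, and $f_{i+1}(I_i)$
is a uniformly random subset of $U$ of a fixed order, which is at least
$\frac m2$.

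There are fewer than $3t\leq n$ of these sets, and each fails to be typical
with probability at most $n^{-4}$. Fix an outcome in which all are typical.
Every bijection $\varphi$ that we used then follows edges in its intended
direction, so $P_j=f_1(j)f_2(j)\cdots f_t(j)$ is a $p_j$-path for all $j$.
\end{proof}

\subsection{Switches}

\begin{lemma}[Switches]\label{lem:switch}
Let $q$ be a word of length at least $L$, and let $z,z',u,v$ be distinct
vertices of a set $Z\subseteq V$ with $|Z|+|q|\leq\sqrt n$. Then there is a set
$W\subseteq V\setminus Z$ such that each of $W\cup\{u\}$ and $W\cup\{v\}$ is
the interior of a $q$-path from $z$ to $z'$.
\end{lemma}

\begin{proof}
Call a vertex \emph{new} if it lies outside $Z$ and has not yet been chosen.
All the vertices we choose will be placed in $W$, and there will be $|q|-2$ of
them. So at any point, Lemma~\ref{lem:connect}(ii) lets us join two distinct
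vertices through new interior vertices, following any word of length between
$\ell$ and $|q|$.

Say that a word $g$ is \emph{frequent} in a word $q^*$ if
$q^*=g_0\,g\,g_1\,g\cdots g\,g_\ell$ for some words $g_0,\ldots,g_\ell$, each
of length at least $\ell$. We first show how to exchange two paths.

\begin{claim}\label{claim:ladder}
Let $\alpha,\beta$ be signs and let $w$ be a word with $|w|\geq\ell$, such that
$\alpha w\beta$ is frequent in a subword $q^*$ of $q$. Let $C_0,C_\ell$ be
disjoint $w$-paths and let $z_1,z_2$ be two further vertices, with none of
these vertices new. Then we can choose a set $W^*$ of new vertices such that
each of $W^*\cup V(C_0)$ and $W^*\cup V(C_\ell)$ is the interior of a
$q^*$-path from $z_1$ to $z_2$.
\end{claim}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.3cm,y=1cm,>=stealth,font=\small,
  dot/.style={circle,fill,inner sep=1.3pt}]
 \foreach \i in {0,1,2,3}{
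  \node[dot,label=above:$c_{\i}$] (c\i) at (2*\i,2) {};
  \node[dot,label=below:$d_{\i}$] (d\i) at (2*\i,0) {};
  \draw[very thick] (c\i) -- node[left,pos=0.25] {$C_{\i}$} (d\i);}
 \foreach \i/\j in {1/0,2/1,3/2}{
  \node[dot,label=above:$a_{\i}$] (a\i) at (2*\i-1,2.5) {};
  \node[dot,label=below:$b_{\i}$] (b\i) at (2*\i-1,-0.5) {};
  \draw[->] (a\i)--(c\j); \draw[->] (a\i)--(c\i);
  \draw[->] (d\j)--(b\i); \draw[->] (d\i)--(b\i);}
 \node[dot,label=below:$z_1$] (b0) at (-1,-0.5) {};
 \node[dot,label=above:$z_2$] (a4) at (7,2.5) {};
 \foreach \i/\j in {0/1,1/2,2/3,3/4}{
  \draw[dashed] (b\i) -- node[left,pos=0.27] {$D_{\i}$} (a\j);}
\end{tikzpicture}
\caption{The ladder, drawn with $\ell=3$ and $\alpha=\beta=+$. To get from
$a_i$ to $b_i$, we either always take the rung on the left or always take the
rung on the right.}
\label{fig:ladder}
\end{figure}

\begin{proof}[Proof of the claim]
Write $q^*=g_0\,\alpha w\beta\,g_1\cdots\alpha w\beta\,g_\ell$ as in the
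definition. Let $C_0$ run from $c_0$ to $d_0$ and $C_\ell$ from $c_\ell$ to
$d_\ell$, and set $b_0=z_1$ and $a_{\ell+1}=z_2$. Choose the following paths in
turn, each with new interior vertices (see Figure~\ref{fig:ladder}):
\begin{enumerate}[label=(\alph*)]
\item an $(\bar\alpha\alpha)^\ell$-path $c_0a_1c_1a_2\cdots a_\ell c_\ell$, so
that $c_{i-1},c_i\in N^\alpha(a_i)$;
\item a $(\beta\bar\beta)^\ell$-path $d_0b_1d_1b_2\cdots b_\ell d_\ell$, so
that $b_i\in N^\beta(d_{i-1})\cap N^\beta(d_i)$;
\item a $w$-path $C_i$ from $c_i$ to $d_i$, for each $0<i<\ell$;
\item a $g_i$-path $D_i$ from $b_i$ to $a_{i+1}$, for each $0\leq i\leq\ell$.
\end{enumerate}
Let $W^*$ be the set of all vertices just chosen. Both $a_iC_{i-1}b_i$ and
$a_iC_ib_i$ are $\alpha w\beta$-paths for all $i\in[\ell]$. Hence
$$
 D_0C_0D_1C_1\cdots D_{\ell-1}C_{\ell-1}D_\ell
 \quad\text{and}\quad
 D_0C_1D_1C_2\cdots D_{\ell-1}C_\ell D_\ell
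$$
are the required $q^*$-paths.
\end{proof}

Now cut the first $L$ letters of $q$ into $2\ell\cdot2^{\ell+3}$ blocks of
length $3\ell+3$. The \emph{middle} of a block is the word of length $\ell+3$
left after removing its first $\ell$ and last $\ell$ letters. Some $2\ell$
blocks have the same middle, say $\alpha\gamma w\beta$, where
$\alpha,\gamma,\beta$ are signs and $|w|=\ell$. Cutting $q$ after the $\ell$th
of these blocks gives $q=q'q''$, where $\alpha\gamma w\beta$ is frequent in
both $q'$ and $q''$. In particular, $\gamma w\beta$ is frequent in $q''$.

By joining $u$ and $v$ to arbitrary new vertices, choose disjoint
$\gamma w$-paths $uH$ and $vH'$, where $H$ and $H'$ are $w$-paths on new
vertices. Choose one more new vertex $z''$. Apply the claim twice:
\begin{itemize}
\item to $q'$, the $\gamma w$-paths $uH,vH'$, and the ends $z,z''$, obtaining a
set $W'$;
\item to $q''$, the $w$-paths $H,H'$, and the ends $z'',z'$, obtaining a set
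$W''$.
\end{itemize}
Set $W=W'\cup W''\cup V(H)\cup V(H')\cup\{z''\}$. The $q'$-path covering $uH$,
followed by the $q''$-path covering $H'$, has interior $W\cup\{u\}$. The
$q'$-path covering $vH'$, followed by the $q''$-path covering $H$, has interior
$W\cup\{v\}$.
\end{proof}

\subsection{From switches to universal Hamilton-connectivity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be a word of length $n-1$, and let $x,y$ be distinct vertices. Set
$r=(m+1)(\ell-1)$ and $h=r(m-1)$. By~\eqref{eq:large} and division with
remainder, there is an integer $t\geq2$ for which we can write
$$
 p=q\,w_0\,p_1\,w_1\,p_2\cdots p_m\,w_m,
$$
where $|w_j|=\ell$ and $|p_j|=t-1$ for all $j$, and $hL\leq|q|<hL+m$. Split $q$
into words $q_1,\ldots,q_h$ of length at least $L$. By~\eqref{eq:large},
\begin{equation}\label{eq:budget}
 |q|+r+2\leq2m^2\ell L\leq\tfrac15\sqrt n.
\end{equation}

Use~\eqref{eq:supply} to choose disjoint typical $m$-sets $T_1,\ldots,T_r$
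avoiding $x$ and $y$. Order each $T_i$ linearly, and let $\{u_k,v_k\}$, for
$k\in[h]$, be all the pairs of consecutive vertices in these orders. Set
$z_0=x$, and choose distinct vertices $z_1,\ldots,z_h$ outside
$\{x,y\}\cup\bigcup_iT_i$. For $k=1,\ldots,h$ in turn, Lemma~\ref{lem:switch}
gives a set $W_k$, avoiding $y$ and all vertices chosen so far, such that each
of $W_k\cup\{u_k\}$ and $W_k\cup\{v_k\}$ is the interior of a $q_k$-path from
$z_{k-1}$ to $z_k$. Since $|W_k|=|q_k|-2$, the set
$$
 M=\{z_0,\ldots,z_h\}\cup\bigcup_{k=1}^hW_k\cup\bigcup_{i=1}^rT_i
$$
has order $(h+1)+(|q|-2h)+rm=|q|+r+1$. So~\eqref{eq:budget} justifies each
application of the lemma.

The set $M$ has the following property.
\begin{enumerate}[label=$(\ast)$]
\item For every choice of vertices $y_i\in T_i$, $i\in[r]$, there is a $q$-path
from $x$ to $z_h$ with vertex set $M\setminus\{y_1,\ldots,y_r\}$.
\end{enumerate}
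Indeed, from each consecutive pair in $T_i$, select the vertex farther from
$y_i$ in the order. Every vertex of $T_i\setminus\{y_i\}$ is selected exactly
once, and $y_i$ is never selected. Now concatenate the $q_k$-paths that cover
the selected vertices.

Let $U=V\setminus(M\cup\{y\})$. Since $n-1=|q|+(m+1)\ell+m(t-1)$, we have
$|U|=n-|q|-r-2=mt$. By Lemma~\ref{lem:partition}, we can partition $U$ into
$P_1,\ldots,P_m$, where $P_j$ is a $p_j$-path.

Divide $T_1,\ldots,T_r$ into $m+1$ groups of $\ell-1$ sets. Using
Lemma~\ref{lem:connect}(i) once with each group, join $z_h$ to the start of
$P_1$ by a $w_0$-path, the end of $P_j$ to the start of $P_{j+1}$ by a
$w_j$-path for $1\leq j<m$, and the end of $P_m$ to $y$ by a $w_m$-path. The
result is a $w_0p_1w_1\cdots p_mw_m$-path from $z_h$ to $y$ whose interior
consists of $U$ and exactly one vertex $y_i$ of each $T_i$. Preceding it by the
path from~$(\ast)$ gives a $p$-path from $x$ to $y$, as required.

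For the last assertion, delete one edge from a given orientation of the
$n$-cycle, and embed the remaining path so that the tail and head of the
deleted edge go to the tail and head of an edge of $G$.
\end{proof}

\section{Inheritance of robust expansion}\label{sec:robust}

Lemma~\ref{lem:fingerprint} also suffices for Theorem~\ref{thm:robust}, once we
discard a few vertices of high degree. As in~\cite{BS,DeB}, the union bound is
taken only over fingerprints that lie inside the sample.

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Set $\rho=2^{-11}\nu^4$. Call a fingerprint $F\subseteq S$ \emph{bad} if
$\frac{|S\cap R|}s>\frac{|R|}n+\frac{3\nu}{16}$ for some $R\in\{X_F,Y_F\}$.

Generate $S$ as a random sequence of distinct vertices. Fix a set of at most
$\frac2{\nu^2}\leq\frac{\nu s}{16}$ positions, and condition on the set $F$ of
vertices in these positions. Then $S\setminus F$ is a uniformly random subset
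of $V\setminus F$ of order $s-|F|$, and the mean of $|(S\setminus F)\cap R|$ is
at most $\frac{s|R|}n$. For $F$ to be bad, this mean must be exceeded by at
least $\frac{\nu s}8$ for one of two sets $R$. By Hoeffding's inequality and
the hypothesis on $s$, the probability that $S$ contains a bad fingerprint is
therefore at most
$$
 s^{2/\nu^2}\cdot2\exp\left(-\frac{\nu^2s}{32}\right)
 \leq2\exp\left(-\frac{\nu^2s}{64}\right).
$$

Suppose that $S$ contains no bad fingerprint, but that some $A\subseteq S$ with
$2\tau s\leq|A|\leq(1-2\tau)s$ shows that $G[S]$ is not a robust
$(\rho,2\tau)$-outexpander. Let $B$ be the set of vertices of $S$ with fewer
than $\rho s$ inneighbors in $A$. Then $|A|+|B|>(1-\rho)s$, and there are at
most $\rho s^2$ edges from $A$ to $B$.

Let $A'$ be the set of vertices of $A$ with at most $\frac{\nu^3s}{64}$
outneighbors in $B$, so that $|A\setminus A'|\leq\frac{\nu s}{32}$. Take a
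fingerprint $F\subseteq A'$ with $A'\subseteq X_F$. We have
$|B\setminus Y_F|\leq\frac2{\nu^2}\cdot\frac{\nu^3s}{64}=\frac{\nu s}{32}$.
Since $F$ is not bad,
$$
 \frac{|X_F|}n\geq\frac{|A|}s-\frac{7\nu}{32}
 \quad\text{and}\quad
 \frac{|Y_F|}n\geq\frac{|B|}s-\frac{7\nu}{32}.
$$
Both right-hand sides are at least $2\tau-\rho-\frac{7\nu}{32}\geq\tau$, and
their sum exceeds $1-\rho-\frac{7\nu}{16}\geq1-\frac\nu2$. This contradicts
Lemma~\ref{lem:fingerprint}(ii).
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The exponential bound in Theorem~\ref{thm:main} comes only from the pigeonhole
step in Lemma~\ref{lem:switch}. It can be avoided by the familiar distinction
between orientations with many long directed subpaths and orientations with
many sinks or sources; see, for example, \cite{ASS}.

\begin{proposition}\label{prop:poly}
Theorem~\ref{thm:main} remains true with the bound $n\geq(\frac K\nu)^{23}$ in
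place of $n\geq\exp(\frac K\nu)$.
\end{proposition}

\begin{proof}
Redefine $L=8\ell(3\ell+3)$. Then $m^2\ell L=O(\nu^{-11}\log^2n)$,
so~\eqref{eq:large} holds for large $K$. It remains to prove
Lemma~\ref{lem:switch} for this value of $L$.

There are now $8\ell$ blocks. The middle of each is $+\cdots+$, or is
$-\cdots-$, or contains $+-$, or contains $-+$. One of these four alternatives
holds for at least $2\ell$ blocks. In the first two cases, $2\ell$ blocks have
the same middle, and the earlier proof applies. In the other two,
$\bar\beta\beta$ is frequent in $q$ for some sign $\beta$. Set $c_0=u$ and
$c_\ell=v$. It suffices to find distinct vertices $c_1,\ldots,c_{\ell-1}$ and
$a_1,b_1,\ldots,a_\ell,b_\ell$ outside $Z$ with
$a_i,b_i\in N^\beta(c_{i-1})\cap N^\beta(c_i)$ for all $i\in[\ell]$. Indeed,
these form a ladder whose rungs $C_i$ are the single vertices $c_i$, and adding
the paths $D_i$ as in Claim~\ref{claim:ladder} gives the switch.

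Set $T_0=\{u\}$ and $T_\ell=\{v\}$, choose disjoint typical $m$-sets
$T_1,\ldots,T_{\ell-1}$ outside $Z$, and let $Z'=Z\cup\bigcup_iT_i$. For
$i\in[\ell]$, $c\in T_{i-1}$, and $c'\in T_i$, let
$\Gamma(c,c')=(N^\beta(c)\cap N^\beta(c'))\setminus Z'$. Let $Z''$ be the union
of those sets $\Gamma(c,c')$ that have fewer than $2\ell$ elements. Then
$|Z''|\leq2\ell^2m^2$, so $|Z'\cup Z''|+\ell m\leq2\sqrt n\leq\frac{\nu n}{16}$.
We can therefore choose $\ell$ more disjoint typical $m$-sets outside
$Z'\cup Z''$ and interleave them with the $T_i$. Lemma~\ref{lem:connect}(i)
gives a $(\beta\bar\beta)^\ell$-path $c_0a_1c_1\cdots a_\ell c_\ell$ with
$c_i\in T_i$ and $a_i\notin Z'\cup Z''$. As
$a_i\in\Gamma(c_{i-1},c_i)\setminus Z''$, the set $\Gamma(c_{i-1},c_i)$ has at
least $2\ell$ elements. So the vertices $b_i$ can be chosen greedily.
\end{proof}

We have not optimized the exponent. For directed Hamilton cycles, Lo and
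Patel~\cite{LP} allow $\nu$ to be as small as a constant times
$(\frac{\log^2n}n)^{1/13}$. It would be interesting to know how small $\nu$ can
be, for directed cycles and for arbitrary orientations.

\end{document}
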